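# Convergence and phase transition for the incremental delta-bar-delta algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Sutton's IDBD algorithm, which learns its own step sizes by meta-gradient descent, in linear regression with noise variance $\sigma^2$. We treat the original recursion, with a constant meta step size $\mu$ and without projection or schedule. For every nondegenerate design and small $\mu\sigma^2$, we prove that, with high probability under an explicit condition on the initial values, the learned steps decay like $1/n$ and the estimates converge at the parametric rate. For orthogonal features we find the exact threshold. The same conclusions hold whenever $\mu\sigma^2<4/3$, whereas the algorithm is almost surely inconsistent when $\mu\sigma^2>4/3$.

## 1. Introduction

The choice of step sizes is a basic difficulty of stochastic approximation. The classical answer [16] is a deterministic schedule which is square summable but not summable. Another answer is to let the algorithm learn its steps through a second gradient descent. The prototype of this approach is the incremental delta-bar-delta (IDBD) algorithm of Sutton [19].

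Let $(X_n,Y_n)$ be independent copies of a pair $(X,Y)$ in $\mathbb R^d\times\mathbb R$ such that
$$Y=\langle\theta,X\rangle+\sigma\varepsilon,$$
where $\theta$ is unknown, $\sigma>0$ and $\varepsilon$ is a standardized noise. We ask whether IDBD finds $\theta$, and how fast. This is delicate because nothing in the algorithm forces the steps to decrease, and nothing prevents them from vanishing too quickly.

Section 2 presents the algorithm and earlier work, and Section 3 states our results. Section 4 introduces the variables on which the analysis rests. Convergence is proved in Section 5 and inconsistency in Section 6.

## 2. Overview of earlier work

IDBD maintains an estimate $w_n$, a vector of steps $\alpha_n$ and a trace $h_n$. With $\delta_{n+1}=Y_{n+1}-\langle w_n,X_{n+1}\rangle$, it is given for $1\le i\le d$ by
$$
\begin{cases}
\alpha_{n+1,i}=\alpha_{n,i}\exp(\mu\,\delta_{n+1}X_{n+1,i}\,h_{n,i}),\\
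w_{n+1,i}=w_{n,i}+\alpha_{n+1,i}\,\delta_{n+1}X_{n+1,i},\\
h_{n+1,i}=(1-\alpha_{n+1,i}X_{n+1,i}^2)^+h_{n,i}+\alpha_{n+1,i}\,\delta_{n+1}X_{n+1,i}.
\end{cases}\tag{2.1}
$$
Here $\mu>0$ is fixed, $w_0$ is deterministic, $h_0=0$ and $\alpha_{0,i}=\gamma_0>0$. This recursion has many descendants [13, 17, 20]. Its sensitivity to $\mu$ and to the scale of the data is well documented experimentally [5, 12], and Yao [21] notes that the convergence rate of meta-gradient step size methods is unknown.

The available theory concerns other recursions. In Kesten's rule [8], extended by Delyon and Juditsky [6], the data only decide when to move down a prescribed schedule. Plakhov and Cruz [15] showed that a multiplicative rule based on signs may converge to a wrong limit. The closest work is that of Kushner and Yang [11] on a tracking algorithm from [2]. There, a single step is updated additively and confined to an interval, and the analysis is in the limit of a small meta step size. See also [14] for an approximate mean-square analysis. For hypergradient descent [1], guarantees were obtained by Chu et al. [4] with exact gradients, and this approach was recently extended to stochastic gradients [22]. These last methods use a one-step feedback in place of the trace $h_n$.

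To our knowledge, no convergence theorem was available for (2.1), even in dimension one.

## 3. Main results

We work under two assumptions.

$(\mathcal A_1)$ $\ \mathbb E[\varepsilon|X]=0$, $\mathbb E[\varepsilon^2|X]=1$, and $\Gamma=\mathbb E[XX^T]$ is positive definite.

$(\mathcal A_2)$ $\ \mathbb E[\exp(c(\varepsilon^2+\|X\|^2))]<\infty$ for some $c>0$.

Denote
$$m=\mu\sigma^2,\qquad \gamma_n=\frac{\gamma_0}{1+m\gamma_0n},\qquad R=1+\frac{\mu\|w_0-\theta\|^2}{\gamma_0}.$$
The first theorem allows arbitrary correlations between the features.

**Theorem 3.1.** *Assume $(\mathcal A_1)$ and $(\mathcal A_2)$. There are $m_0>0$ and $K$, depending only on the law of $(X,\varepsilon)$, with the following property. If $m\le m_0$, there is an event $\mathcal G$ with*
$$\mathbb P(\mathcal G)\ge 1-KR\gamma_0^{1/3}\tag{3.1}$$
*on which, almost surely, for every $i$ and every $\epsilon>0$,*
$$\inf_n\frac{\alpha_{n,i}}{\gamma_n}\ge\frac1K,\qquad \alpha_{n,i}+\|w_n-\theta\|^2=o\Big(\frac{(\log n)^{1+\epsilon}}n\Big).\tag{3.2}$$
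*Moreover, for all $n\ge0$,*
$$\mathbb E\big[(\alpha_{n,i}+\mu\|w_n-\theta\|^2)\mathrm I_{\mathcal G}\big]\le KR\gamma_n,\tag{3.3}$$
$$\mathbb E\Big[\mathrm I_{\mathcal G}\sum_{t=0}^n\|w_t-\theta\|^2\Big]\le\frac{KR}{\mu}\log(2+m\gamma_0n).\tag{3.4}$$

**Remark 3.1.** For any $w_0$, the bound (3.1) is close to one if we choose $\gamma_0$ small and then $\mu$ small. On $\mathcal G$, the learned steps satisfy the Robbins–Monro conditions, and the mean squared error has the same order $1/n$ as that of least squares.

The next two theorems locate the transition.

**Theorem 3.2.** *Assume $(\mathcal A_1)$, $(\mathcal A_2)$ and that $\Gamma$ is diagonal. Then Theorem 3.1 holds for every $m_0<4/3$, with $K$ depending also on $m_0$.*

**Theorem 3.3.** *Assume $(\mathcal A_1)$, $(\mathcal A_2)$ and that, for some $i$, $\Gamma_{ij}=0$ for all $j\ne i$. If $m>4/3$, then for all $w_0$ and $\gamma_0$,*
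$$\mathbb P\Big(\lim_{n\to\infty}w_n=\theta\Big)=0.$$

**Remark 3.2.** Theorem 3.3 covers all diagonal $\Gamma$, as well as any model with an intercept and centered covariates. For diagonal $\Gamma$ and $w_0=\theta$, the probability of convergence thus tends to one as $\gamma_0\to0$ if $m<4/3$, and it is zero if $m>4/3$. The threshold depends neither on the dimension nor on the laws of the features and of the noise. We do not treat $m=4/3$, and we do not determine the threshold for general $\Gamma$.

**Remark 3.3.** One cannot in general have $\mathbb P(\mathcal G)=1$, however small $\mu$ and $\gamma_0$ are. See Remark 6.1.

## 4. The martingale approach

The constants $K,c>0$ may change from line to line. They depend only on the law of $(X,\varepsilon)$ and on an upper bound $\bar m$ for $m$. We take $\bar m=1$ for Theorem 3.1, $\bar m=m_0$ for Theorem 3.2, and $\bar m=m$ in Section 6.

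Replace $X_i,\alpha_i,h_i$ by $X_i/\sqrt{\Gamma_{ii}}$, $\Gamma_{ii}\alpha_i$, $\sqrt{\mu\Gamma_{ii}}\,h_i$, and set $z_i=\sqrt{\mu\Gamma_{ii}}(w_i-\theta_i)$. The matrix $C=\mathbb E[XX^T]$ now has unit diagonal. We often omit the index $n$. A prime then denotes the value at time $n+1$, $\Delta$ the increment, and $\mathbb E_n$ the conditional expectation given the first $n$ observations. The algorithm becomes
$$\alpha_i'=\alpha_i\exp(h_iu_i),\qquad \Delta z_i=\alpha_i'u_i,\qquad \Delta h_i=\Delta z_i-r_ih_i,\tag{4.1}$$
where
$$u=\xi-XX^Tz,\qquad \xi=\sqrt m\,\varepsilon X,\qquad r_i=\min(1,\alpha_i'X_i^2).$$
With $g=Cz$, we have $\mathbb E_nu=-g$ and $\mathbb E_n[uu^T]=mC+O(\|z\|^2)$.

Our analysis relies on the two combinations
$$k_i=h_i-z_i,\qquad D_i=\alpha_i-\tfrac12h_i^2,$$
in which the leading noise terms cancel. Linear changes of variables that remove a leading term are a known tool for coupled stochastic algorithms [3, 10]. Here the quadratic combination $D_i$ is the decisive one.

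We write $O_*(x)$ for a random variable whose conditional $L^{16}$ norm is at most $Kx$.

**Lemma 4.1.** *Suppose that $\|z\|+|h_i|+\sqrt{\alpha_i}\le\omega$, with $\omega$ small enough. Then*
$$\Delta\alpha_i=\alpha_ih_iu_i+O_*(\alpha_ih_i^2),\qquad \Delta z_i=\alpha_iu_i+O_*(\alpha_i|h_i|),\qquad \Delta k_i=O_*(\alpha_i|h_i|),$$
*and*
$$
\begin{aligned}
\mathbb E_n\Delta\alpha_i&=\alpha_ih_i\big(-g_i+\tfrac m2h_i+O(\omega|h_i|)\big),\\
\mathbb E_n\Delta z_i&=\alpha_i\big(-g_i+mh_i+O(\omega|h_i|)\big),\\
\mathbb E_n\Delta k_i&=-\alpha_ih_i(1+O(\omega)).
\end{aligned}
$$

*Proof.* We have $|u_i|\le(\sqrt m+\|z\|)(\varepsilon^2+\|X\|^2)$. By $(\mathcal A_2)$, any fixed moment of $\exp|h_iu_i|$ is bounded when $\omega$ is small. It remains to expand the exponential in (4.1), and to use $\mathbb E_nu_i^2=m+O(\omega^2)$, $\Delta k_i=-r_ih_i$ and $0\le y-\min(1,y)\le y^2$. ∎

Until the end of Section 5, we assume that $R\gamma_0^{1/3}$ is smaller than a suitable constant, since otherwise we may take $\mathcal G=\emptyset$. In particular, $\gamma_0$ is small. Denote
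$$a=\sum_i\alpha_i,\qquad W=a+\langle z,Cz\rangle,$$
$$Q=Q_\alpha(z,h)=\sum_i\alpha_i\big((h_i+g_i)^2+g_i^2\big),\qquad S=Q+ma^2.$$
The form $Q$ is within a factor 3 of $\sum_i\alpha_i(h_i^2+g_i^2)$. Let $\beta=1-3\bar m/4$, $\kappa=\frac14\min(\beta,\min_i\Gamma_{ii})$ and
$$\zeta=\inf\Big\{n\ge0:\ W_n>\gamma_n^{2/3}\ \text{ or }\ \min_iD_{n,i}<\kappa\gamma_n\Big\}.$$
Since $W_0\le KR\gamma_0$, we have $\zeta\ge1$. We shall take $\mathcal G=\{\zeta=\infty\}$. For $n<\zeta$, we have $h_i^2\le2\alpha_i$ and $\alpha_i\ge\kappa\gamma_n$. Hence Lemma 4.1 applies with $\omega=K\gamma_n^{1/3}$, and
$$\|z\|^2\le KQ/\gamma_n,\qquad a^2\|z\|^2\le K\omega Q.\tag{4.2}$$

**Lemma 4.2.** *For $n<\zeta$,*
$$
\begin{aligned}
\mathbb E_n\Delta(h_i^2/2)&=\alpha_ih_i\big((m-1)h_i-g_i\big)+\tfrac m2\alpha_i^2+O(\omega S),\\
\mathbb E_n\Delta\langle z,Cz\rangle&=2\sum_i\alpha_ig_i(mh_i-g_i)+m\sum_{i,j}C_{ij}^2\alpha_i\alpha_j+O(\omega S).
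\end{aligned}
$$
*In addition, $\mathbb E_n(\Delta D_i)^2\le Ka^2S$ and*
$$\mathbb E_n\Delta D_i=\alpha_i\Big(\Big(1-\frac{3m}4\Big)h_i^2-\frac m2D_i\Big)+O(\omega S).\tag{4.3}$$

*Proof.* Let $A=\operatorname{diag}(\alpha)$. Both $\Delta z$ and $\Delta h$ are equal to $Au$ plus a term whose second moment is at most $KaQ\le K\omega^2S$. By (4.2), their second moment matrices are therefore $mACA+O(\omega S)$. The first two formulas follow from Lemma 4.1.

Subtracting the first one from $\mathbb E_n\Delta\alpha_i$ gives $\alpha_i((1-m/2)h_i^2-m\alpha_i/2)+O(\omega S)$, which is (4.3). Finally, $\Delta D_i=\Delta\alpha_i-h_i\Delta h_i-(\Delta h_i)^2/2$ has conditional $L^2$ norm at most $K(\alpha_ih_i^2+\alpha_i^2(m+\|z\|^2))$. This is bounded both by $Ka^2$ and by $KS$. ∎

Formula (4.3) explains the threshold. At $D_i=0$, the leading drift of $D_i$ is positive precisely when $m<4/3$.

## 5. Proofs of the convergence results

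### 5.1. The dissipation inequality

The following lemma shows that the steps do decrease.

**Lemma 5.1.** *Assume either that $C$ is the identity and $m\le\bar m<4/3$, or that $m$ is small enough. Then, on $\{n<\zeta\}$,*
$$\mathbb E_n\sum_{t=n}^{\zeta-1}S_t\le KW_n.\tag{5.1}$$

Lemmas 4.1 and 4.2 give $\mathbb E_n\Delta W\le KS$. Hence (5.1) implies that, on $\{n<\zeta\}$, for every bounded stopping time $\tau$ with $n\le\tau\le\zeta$,
$$\mathbb E_nW_\tau\le KW_n.\tag{5.2}$$

*Proof of Lemma 5.1 when $C$ is the identity.* Here $g=z$. Let
$$\Lambda=\sum_i\big(2\alpha_i+k_i^2+D_i^++\tfrac14z_i^2\big).$$
It is nonnegative, and $\Lambda\le KW$ before $\zeta$. For $n<\zeta$, we have $(D_i')^-\le(\Delta D_i)^2/(4D_i)$, so that $\mathbb E_n(D_i')^-\le K\omega S$. Also, $\mathbb E_n\Delta k_i^2=-2\alpha_ih_ik_i+O(\omega S)$. Adding up the drifts, we obtain
$$\mathbb E_n\Delta\Lambda\le-\sum_i\alpha_i\Big(\Big(1-\frac m2\Big)h_i^2-\frac m2h_iz_i+\frac12z_i^2+\frac m4\alpha_i\Big)+K\omega S.$$
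As $m\le4/3$, the quadratic form in $(h_i,z_i)$ is at least $\frac13(|h_i|-|z_i|)^2+\frac16z_i^2$. Thus $\mathbb E_n\Delta\Lambda\le-cS$, and (5.1) follows by summation. ∎

### 5.2. The correlated case

We now replace the one-step inequality by an inequality over blocks of time, on which the steps are nearly constant. For $b\in[0,\infty)^d$, denote
$$\Pi(b)=\frac12\sum_ib_i^2+\sum_{i,j}C_{ij}^2b_ib_j\le\frac32\Big(\sum_ib_i\Big)^2.$$

**Lemma 5.2.** *Assume $1/2\le\sum_ib_i\le1$. Let $\mathsf A=\operatorname{diag}(b)$, let $B$ be a Brownian motion with covariance $C$, and let*
$$d\mathsf z=-\mathsf AC\mathsf z\,dt+\mathsf A\,dB,\qquad d\mathsf h=-\mathsf A\mathsf h\,dt+d\mathsf z,\qquad \mathsf z_0=\mathsf h_0=0.$$
*Then, for $T=48d$,*
$$\int_0^T\mathbb E\,Q_b(\mathsf z_t,\mathsf h_t)\,dt\ge T\,\Pi(b)+2.$$

*Proof.* Coordinates with $b_i=0$ vanish, so we may assume that all $b_i>0$. The system is then stable, and its covariance at any time is dominated by the stationary one. In the stationary regime, $\mathsf z$ has covariance $\mathsf A/2$.

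Let $\mathsf k_i=\mathsf h_i-\mathsf z_i$, so that $d\mathsf k_i=-b_i\mathsf h_i\,dt$. Stationarity of $\mathsf k_i^2$ gives $\mathbb E[\mathsf k_i\mathsf h_i]=0$. Stationarity of $\mathsf k_i\mathsf z$ gives $(b_i+\mathsf AC)\,\mathbb E[\mathsf k_i\mathsf z]=-b_i^2\mathbf e_i/2$, where $\mathbf e_i$ is the $i$th basis vector. Consequently,
$$\mathbb E\,\mathsf h_i^2=\mathbb E[\mathsf h_i\mathsf z_i]=\frac{b_i}2-\frac{b_i^2}2\big[(b_i+\mathsf A^{1/2}C\mathsf A^{1/2})^{-1}\big]_{ii}\le\frac{b_i}4,$$
because $(M^{-1})_{ii}\ge1/M_{ii}$ for positive definite $M$.

Return to the process started at zero. Itô's formula for $\|\mathsf h\|^2+\langle\mathsf z,C\mathsf z\rangle$, whose expectation is at most $3/4$, yields
$$\int_0^T\mathbb E\,Q_b\,dt\ge T\,\Pi(b)+\sum_i\int_0^Tb_i\Big(\frac{b_i}2-\mathbb E\,\mathsf h_i^2\Big)dt-\frac34\ge T\,\Pi(b)+\frac T{16d}-\frac34 .\qquad∎$$

*Proof of Lemma 5.1 for small $m$.* Let $\Lambda=W+\|h\|^2/2$. By Lemmas 4.1 and 4.2, before $\zeta$,
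$$\mathbb E_n\Delta\Lambda=-Q+m\,\Pi(\alpha)+O(mQ+\omega S).\tag{5.3}$$
We first choose a small $\eta>0$, and then take $m$ and $\gamma_0$ small in terms of $\eta$. The constants $K$ in this proof do not depend on $\eta$.

Fix $n<\zeta$ and condition on the first $n$ observations. Put $\bar a=a_n$ and $N=\lceil T/\bar a\rceil$. Let $\tau'$ be the first $t\ge n$ such that $\max_i|\alpha_{t,i}-\alpha_{n,i}|>\eta^2\bar a$, and let $\tau=\min(n+N,\tau',\zeta)$. Define $\hat\alpha_i=\alpha_{n,i}\mathrm I_{\{\alpha_{n,i}\ge\eta\bar a\}}$, $\hat A=\operatorname{diag}(\hat\alpha)$ and $b=\hat\alpha/\bar a$. Then $1/2\le\sum_ib_i\le1$. For $n\le t<\tau'$, we have $\bar a/2\le a_t\le2\bar a$ and
$$|\alpha_{t,i}-\hat\alpha_i|\le2\eta\bar a,\qquad(\alpha_{t,i}-\hat\alpha_i)^2\le2\eta\bar a\,\alpha_{t,i},\qquad\alpha_{t,i}\ge(1-\eta)\hat\alpha_i.\tag{5.4}$$
Denote
$$\mathcal B=\Lambda_n-\mathbb E[\Lambda_\tau\mathrm I_{\{\tau<\zeta\}}],\qquad J=\mathbb E[\Lambda_\tau\mathrm I_{\{\tau=\zeta\}}],\qquad\bar Q=\mathbb E\sum_{t=n}^{\tau-1}Q_t.$$
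Summing (5.3), we get
$$\mathcal B\ge J+(1-\eta)\bar Q-m\bar a\,(T\,\Pi(b)+K\eta).\tag{5.5}$$

It suffices to prove that $\mathcal B\ge m\bar a$. Indeed, (5.5) then gives $\mathbb E\sum_{t=n}^{\tau-1}S_t\le\bar Q+Km\bar a\le K\mathcal B$, and (5.1) follows by telescoping over successive blocks. If $J+\bar Q\ge5Tm\bar a$, the claim is immediate from (5.5). Assume from now on that $J+\bar Q<5Tm\bar a$.

- *The block is rarely interrupted.* For $n\le t<\tau$, we have $|\mathbb E_t\Delta\alpha_i|\le KQ_t$ and $\mathbb E_t(\Delta\alpha_i)^2\le K\bar aQ_t$. Hence $\mathbb E|\alpha_{\tau,i}-\alpha_{n,i}|\le K\sqrt m\,\bar a$, and $\mathbb P(\tau=\tau')\le K\sqrt m/\eta^2$. On $\{\tau=\zeta<\tau'\}$ we have $\Lambda_\tau\ge\bar a/2$, so this event has probability at most $2J/\bar a\le Km$. Therefore $\mathbb P(\tau<n+N)\le\eta$.

- *Comparison with constant steps.* Let $v=(z,h)$. Let $\hat v=(\hat z,\hat h)$ start from $v_n$ and solve
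$$\Delta\hat z=-\hat AC\hat z+\hat A\xi,\qquad\Delta\hat h=-\hat A\hat h+\Delta\hat z.$$
The sequence $v$ solves the same recursion with an additive error. By Lemma 4.1, (4.2) and (5.4), before $\tau$, this error has squared conditional mean at most $K\eta\bar aQ_t$ and conditional variance at most $K(\eta^2m\bar a^2+\omega Q_t)$. The Cauchy–Schwarz and Doob inequalities bound the expected squared maximum of its partial sums by $K\eta m\bar a$. Since $N\bar a\le K$, Gronwall's lemma gives
$$\mathbb E\max_{n\le t\le\tau}\|v_t-\hat v_t\|^2\le K\eta m\bar a.$$
By (5.4) and Minkowski's inequality, it follows that
$$\bar Q\ge\mathbb E\sum_{t=n}^{\tau-1}Q_{\hat\alpha}(\hat v_t)-K\sqrt\eta\,m\bar a.$$

- *Removing the initial condition.* Write $\hat v_t=\mathbb E\hat v_t+\tilde v_t$. The vector $\tilde v_t$ is a sum of at most $N$ independent centered terms, and $\mathbb E\|\tilde v_t\|^4\le K(m\bar a)^2$. For $n\le t<n+N$, the event $E=\{t<\tau\}$ has probability at least $1-\eta$. Minimizing over the value of $\mathbb E\hat v_t$ and using the Cauchy–Schwarz inequality, we find
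$$\mathbb E[\mathrm I_EQ_{\hat\alpha}(\hat v_t)]\ge\mathbb E[\mathrm I_EQ_{\hat\alpha}(\tilde v_t)]-\frac{Q_{\hat\alpha}(\mathbb E[\mathrm I_{E^c}\tilde v_t])}{\mathbb P(E)}\ge\mathbb E\,Q_{\hat\alpha}(\tilde v_t)-K\sqrt\eta\,m\bar a^2.$$

Finally, $\tilde v_t/\sqrt{m\bar a}$ has the covariance of the Euler scheme with step $\bar a$ for the equation of Lemma 5.2. This differs from the exact covariance by $O(\bar a)$, uniformly in $b$. Hence
$$\bar Q\ge m\bar a\,(T\,\Pi(b)+2-K\sqrt\eta).$$
Then (5.5) gives $\mathcal B\ge m\bar a$ for $\eta$ small enough. ∎

### 5.3. The rate of convergence

Let $n_j=\lceil(2^j-1)/(m\gamma_0)\rceil$ and $N_j=n_{j+1}-n_j$. For $n_j\le t\le n_{j+1}$, both $\gamma_t$ and $1/(mN_j)$ are within constant factors of $2^{-j}\gamma_0$.

**Lemma 5.3.** *Under the assumptions of Theorem 3.1 or Theorem 3.2, $\mathbb E[W_n\mathrm I_{\{n<\zeta\}}]\le KR\gamma_n$ for all $n$.*

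*Proof.* Put $\gamma=\gamma_{n_j}$ and $y_j=\mathbb E[W_{n_j}\mathrm I_{\{n_j<\zeta\}}]/\gamma$. By (5.2), it is enough to prove that $y_j\le KR$, which holds for $j=0$. Denote by $[f]_j$ the average of $\mathbb E[f_t\mathrm I_{\{t<\zeta\}}]$ over $n_j\le t<n_{j+1}$. Using (5.2) again, then (5.1) and (4.2), we have
$$\gamma y_{j+1}\le K[a+\|z\|^2]_j,\qquad[a^2]_j\le K\gamma^2y_j,\qquad[\|z\|^2]_j\le Km\gamma y_j.$$
Thus $y_{j+1}\le K_1(\sqrt{y_j}+my_j)$ for some constant $K_1$. If $m\le1/(2K_1)$, we get $y_j\le\max(y_0,4K_1^2)$. This settles the case of Theorem 3.1.

It remains to treat the case where $C$ is the identity and $m>1/(2K_1)$, so that $N_j$ is of order $1/\gamma$. Fix a coordinate, omit its index, and let $f=h\alpha^{-1/4}$. Before $\zeta$, since $h^2\le2\alpha$, (4.1) gives
$$\Delta f=\alpha^{-1/4}(\alpha-h^2/4)\,u+O_*(\alpha^{5/4}),\qquad\alpha-h^2/4\ge\alpha/2.$$
Consequently,
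$$\mathbb E_n\Delta(zf)\le-\tfrac12\alpha^{3/4}z^2+K\alpha^{5/4}|z|+K\alpha^{7/4}.$$

Let $G$ be obtained from $zf=z\alpha^{1/4}(h/\sqrt\alpha)$ by projecting $h/\sqrt\alpha$ onto $[-2,2]$. Then $|G|\le KW^{3/4}$ at all times, and $G=zf$ before $\zeta$. The increment of $h/\sqrt\alpha$ is $O_*(\sqrt\alpha)$, and the projection changes its next value by at most $K$ times the square of this increment. Hence $\mathbb E_n|G'-z'f'|\le K(|z|+\alpha)\alpha^{5/4}$, and
$$\mathbb E_n\Delta G\le-c\gamma_n^{3/4}z^2+K\alpha^{7/4}.$$
Sum this over $n_j\le n<\min(n_{j+1},\zeta)$ and over the coordinates. By (5.2) and Hölder's inequality,
$$[\|z\|^2]_j\le K\gamma^{1/4}(\gamma y_j)^{3/4}+K\gamma^{-3/4}[a^2]_j^{7/8}\le K\gamma\,(y_j^{3/4}+y_j^{7/8}).$$
Therefore $y_{j+1}\le K(1+y_j^{7/8})$, and again $y_j\le KR$. ∎

**Proof of Theorems 3.1 and 3.2.** We bound the probabilities of the two ways in which $\zeta$ can be finite. By (5.2), Lemma 5.3 and Markov's inequality,
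$$\mathbb P(n_j<\zeta\le n_{j+1},\ W_\zeta>\gamma_\zeta^{2/3})\le KR\gamma_{n_j}^{1/3}.$$
The sum over $j$ is at most $KR\gamma_0^{1/3}$. Similarly, by (5.1), the variable $\Sigma=\sum_{t<\zeta}\gamma_t^{-2/3}S_t$ satisfies $\mathbb E\Sigma\le KR\gamma_0^{1/3}$.

Fix $i$ and let $x_n=D_{n,i}/\gamma_n$, so that $x_0\ge4\kappa$ and $\Delta x=mD_i+\Delta D_i/\gamma_{n+1}$. The main term of (4.3) can be negative only if $h_i^2<mD_i/(2-3m/2)$, in which case $\alpha_i\le D_i/\beta$. It is therefore at least $-mD_i^2/(2\beta)$. As $\gamma_n\le2\gamma_{n+1}$, we obtain for $n<\zeta$
$$x_{n+1}\ge x_n+mD_{n,i}(1-x_n/\beta)+\Delta M_n-K\gamma_n^{-2/3}S_n,$$
where $M$ is a martingale, stopped at $\zeta$, with $M_0=0$. Lemma 4.2 and Doob's inequality give $\mathbb E\sup_nM_n^2\le K\,\mathbb E\Sigma$.

The sum of the first two terms on the right is at least $x_n$ if $x_n\le\beta$. Otherwise it is at least $3x_n/4\ge3\kappa$, because $D_{n,i}$ is small. Summing from the last time at which $x\ge3\kappa$, we deduce that for $n\le\zeta$,
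$$x_n\ge3\kappa-2\sup_t|M_t|-K\Sigma.$$
Hence $\mathbb P(\zeta<\infty,\ x_\zeta<\kappa)\le KR\gamma_0^{1/3}$, which proves (3.1).

The lower bound in (3.2) holds by the definition of $\zeta$, and (3.3) follows from Lemma 5.3. By (5.2),
$$\mathbb P\Big(\mathcal G,\ \max_{n_j\le t<n_{j+1}}W_t>j^{1+\epsilon/2}\gamma_{n_j}\Big)\le KRj^{-1-\epsilon/2},$$
so the Borel–Cantelli lemma completes the proof of (3.2). Finally, by (4.2) and (5.1), each interval $[n_j,n_{j+1})$ contributes at most $KR$ to $\mathbb E[\mathrm I_{\mathcal G}\sum_t\|z_t\|^2]$. This gives (3.4). ∎

## 6. Proof of the inconsistency result

In this section $z,h,\alpha,u,\xi$ denote the $i$th coordinates, where $i$ is the index in Theorem 3.3. In particular, $g_i=z$. The full error vector is written $\mathbf z$. Let
$$\Omega_0=\{\mathbf z_n\to0\},\qquad\omega_n=\|\mathbf z_n\|+|h_n|+\sqrt{\alpha_n}.$$
Changing the signs of $\mathbf z$, of the trace and of $\varepsilon$ preserves (4.1) and our assumptions.

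We use the following consequence of the supermartingale convergence theorem. If a nonnegative sequence satisfies the supermartingale inequality whenever an adapted condition holds, then almost surely it does not tend to infinity on the event that this condition holds eventually.

### 6.1. Three lemmas

The lemmas of this subsection hold for every $m>0$.

**Lemma 6.1.** *Almost surely on $\Omega_0$, $\omega_n\to0$.*

*Proof.* The variable $\xi$ is centered and nondegenerate. Hence, when $\|\mathbf z_n\|$ is small, each of the events $\{u>c\}$ and $\{u<-c\}$ has conditional probability at least $c$. On one of them $hu\ge0$, so that $|\Delta z|\ge c\alpha$. The conditional Borel–Cantelli lemma shows that $\alpha_n\to0$ on $\Omega_0$.

Next, $k'=(1-r)k-rz$ with $0\le r\le1$. On $\Omega_0$, the sequence $(k_n)$ is thus bounded. It tends to zero if $\sum r_n=\infty$, and it converges otherwise. Hence $(h_n)$ converges. By symmetry, it suffices to exclude that $1/j\le h_n\le j$ eventually, for a fixed integer $j$. Constants may now depend on $j$.

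For such $h$, we have $\Delta z\ge\alpha u\exp(u/j)$. The function $u\exp(u/j)$ is bounded below, and $\mathbb E[\xi\exp(\xi/j)]>0$. By truncation, there is a bounded continuous $\chi$ such that $\Delta z\ge\alpha\chi(u)$, with $\mathbb E_n\chi(u)\ge c$ when $\|\mathbf z_n\|$ is small. For a large constant $L$, let
$$\ell=\log^+\big(1/\max(L\alpha,z)\big).$$
We claim that $\mathbb E_n\sqrt{\ell'}\le\sqrt\ell$ when $\|\mathbf z\|$ and $\alpha$ are small.

If $z>L\alpha$, then $\ell'\le\ell-\log(1+\alpha\chi(u)/z)$. The logarithm has nonnegative mean when $L$ is large, and Jensen's inequality applies.

If $z\le L\alpha$, then $\ell'\le(\ell-hu)^+$. For all real $x$, $\sqrt{(1-x)^+}\le1-x/2-x^2/8+K|x|^3$. Since $hz\le j\exp(-\ell)$, we obtain for large $\ell$
$$\mathbb E_n\sqrt{\ell'}\le\sqrt\ell\,\Big(1+\frac{j\exp(-\ell)}{2\ell}-\frac c{\ell^2}+\frac K{\ell^3}\Big)\le\sqrt\ell.$$
This proves the claim. As $\ell_n\to\infty$ on $\Omega_0$, the lemma follows. ∎

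**Lemma 6.2.** *There is $\eta>0$ such that, almost surely on $\Omega_0$, $\alpha_n>\eta(z_n^2+h_n^2)$ infinitely often.*

*Proof.* Let $v=(z,h)$, $F(v)=(mh-z,(m-1)h-z)$ and $q(v)=h(mh/2-z)$. By Lemma 4.1,
$$\mathbb E_n\Delta v=\alpha\big(F(v)+O(\omega|v|)\big),\qquad\mathbb E_n\Delta\alpha=\alpha\big(q(v)+O(\omega|v|^2)\big).$$
The function $q$ vanishes on two lines. Away from the origin, $F$ is transversal to both, except when $m=4$, in which case $F(v)=v$ on the line $z=2h$. We can therefore add to $\log|v|$ a smooth function of the polar angle so that the sum $\Psi$ satisfies $\langle\nabla\Psi,F\rangle>0$ on both lines. By compactness of the circle, for $\lambda$ large,
$$\langle\nabla\Psi,F\rangle+\lambda q^2/|v|^4\ge c\qquad(v\ne0).$$
Define $\Phi=\Psi(v)+\lambda\alpha q(v)/|v|^4$ if $\alpha\le|v|^2$, and $\Phi=\frac12\log\alpha$ otherwise. Then $\Phi-\frac12\log\max(\alpha,|v|^2)$ is bounded.

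Suppose that $\alpha\le\eta|v|^2$, with $\eta$ and $\omega$ small. The relative increment $\Theta=|\Delta v|/|v|+|\Delta\alpha|/|v|^2$ is $O_*(\sqrt{\eta\alpha})$. On $\{\Theta\le1/4\}$, we have $\Phi'<0$, and Taylor's formula applies with remainder $O(\Theta^2)$. The complementary event has conditional probability at most $K\alpha^4$, and on it $\min(\Phi',0)-\Phi\ge-|\log\alpha'|-K$. Altogether,
$$\mathbb E_n\min(\Phi',0)\ge\Phi+\alpha(c-K\eta-K\omega)\ge\Phi.$$
Thus $\Phi^-$ satisfies the supermartingale inequality. By Lemma 6.1, it tends to infinity on $\Omega_0$, which gives the result. ∎

The third lemma describes the mechanism of failure: the step collapses while the error is still nonzero.

**Lemma 6.3.** *Let $z_*\ge h_*>0$. There are $\omega_*>0$ and a neighborhood $U$ of $(z_*,h_*,0)$ with the following property. If $0<\rho\le\omega_*$ and $(z_n/\sqrt\rho,h_n/\sqrt\rho,\alpha_n/\rho)\in U$, then, with conditional probability at least $1/2$,*
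$$|z_t/\sqrt\rho-z_*|\le h_*/4$$
*for all $t\ge n$, up to and including the first time at which $\|\mathbf z_t\|>\omega_*$.*

*Proof.* Constants may depend on $z_*$ and $h_*$. Let $\tau$ be the first $t\ge n$ at which $\|\mathbf z_t\|>\omega_*$, or $\alpha_t>\rho$, or one of $|z_t/\sqrt\rho-z_*|$ and $|h_t/\sqrt\rho-h_*|$ exceeds $h_*/4$. Before $\tau$, we have $z\ge h/2$.

Put $\lambda=\min(1,1/(2m))$ and $y=(\alpha/\rho)^\lambda$. For $\omega_*$ small and $n\le t<\tau$,
$$\mathbb E_t[y'/y]=1-\lambda hz+\tfrac12\lambda^2h^2(m+O(\omega))\le1-c\rho.$$
Hence $y$ reaches $1$ by time $\tau$ with probability at most $y_n$. Since $\alpha\le\rho y$ before $\tau$, we also get $\mathbb E_n\sum_{t=n}^{\tau-1}\alpha_t\le Ky_n$.

Moreover, $v=(z,h)$ satisfies $|\mathbb E_t\Delta v|\le K\sqrt\rho\,\alpha$ and $\mathbb E_t|\Delta v|^2\le K\rho\alpha$. By Doob's inequality,
$$\mathbb E_n\sup_{n\le t\le\tau}|v_t-v_n|\le K\sqrt\rho\,(y_n+\sqrt{y_n}).$$
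The lemma follows by taking $U$ small. ∎

**Remark 6.1.** Let $d=1$, $w_0=\theta$, and let $\varepsilon$ be Gaussian and independent of $X$. With positive probability, $z_1=h_1$ is positive and small. A very negative value of $u$ at the next step then brings the state arbitrarily close to $(z_1,z_1,0)$. Lemma 6.3, with $\rho=z_1^2$, shows that convergence to $\theta$ fails with positive probability for all $\mu$ and $\gamma_0$.

### 6.2. The supercritical case

We need two classical results on a diffusion with smooth drift $f$ and diffusion coefficient $s$, both used after localization to compact sets.

- *Diffusion approximation* [7, Theorem 7.4.1]. Suppose that, as $\rho\to0$, adapted sequences have converging initial values, and increments with conditional mean $\rho(f+o(1))$, conditional covariance $\rho(ss^T+o(1))$ and third absolute moment $o(\rho)$, uniformly on compact sets. Then, on the time scale $t=\rho n$, they converge in law to the diffusion.
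- *Support theorem* [18]. Replace the Brownian motion by a piecewise smooth path in the Stratonovich equation. Every uniform neighborhood of the resulting solution on a bounded time interval has positive probability.

**Proof of Theorem 3.3.** Assume that $\mathbb P(\Omega_0)>0$. By Lévy's zero-one law, for every $\epsilon>0$, the conditional probability at time $n$ of $\Omega_0\cap\{\sup_{t\ge n}\|\mathbf z_t\|\le\epsilon\}$ tends to one almost surely on $\Omega_0$. By the Markov property and Lemmas 6.1 and 6.2, we can therefore find deterministic initial states, with laws $\mathbb P_j$, and numbers $\epsilon_j\to0$ such that
$$\mathbb P_j\Big(\Omega_0,\ \sup_t\|\mathbf z_t\|\le\epsilon_j\Big)\longrightarrow1.\tag{6.1}$$
These states can be chosen so that the initial value $\rho_j$ of $\alpha$ tends to zero and that of $(z,h)/\sqrt{\rho_j}$ converges.

Apply Lemma 4.1 up to the first time at which $\|\mathbf z_t\|>\epsilon_j$, which is infinite with probability tending to one. It shows that $(z/\sqrt{\rho_j},h/\sqrt{\rho_j},\alpha/\rho_j)$ converges, on the time scale $t=\rho_jn$, to the solution of
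$$
\begin{aligned}
d\mathsf z&=\mathsf a(m\mathsf h-\mathsf z)\,dt+\sqrt m\,\mathsf a\,dB,\\
d\mathsf h&=d\mathsf z-\mathsf a\mathsf h\,dt,\\
d\mathsf a&=\mathsf a\mathsf h\big(\tfrac m2\mathsf h-\mathsf z\big)dt+\sqrt m\,\mathsf a\mathsf h\,dB,
\end{aligned}
$$
where $\mathsf a_0=1$ and $B$ is a standard Brownian motion. By symmetry, we may assume $\mathsf h_0\ge0$.

Let $\mathsf k=\mathsf h-\mathsf z$ and $\mathsf D=\mathsf a-\mathsf h^2/2$. Itô's formula gives
$$d\mathsf k=-\mathsf a\mathsf h\,dt,\qquad d\mathsf D=-\frac m2\,\mathsf a\,(\mathsf D+\nu\mathsf h^2)\,dt,\qquad\nu=\frac32-\frac2m.\tag{6.2}$$
As $m>4/3$, we have $0<\nu<3/2$. In the coordinates $(\mathsf h,\mathsf k,\mathsf D)$, the noise acts only on $\mathsf h$, with coefficient $\sqrt m\,\mathsf a$. By the support theorem, we may thus prescribe any piecewise smooth path for $\mathsf h$ and solve (6.2), as long as $\mathsf a>0$. We proceed in three moves.

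First, raise $\mathsf h$ to a large value $L$. If this is done quickly, $\mathsf k$ and $\mathsf D$ change arbitrarily little and $\mathsf a$ stays positive.

Second, keep $\mathsf h=L$ until $\int\mathsf a\,dt$ has increased by $1/(3m)$. Up to an arbitrarily small error, we arrive at
$$\mathsf k_*=\mathsf k_0-\frac L{3m},\qquad\mathsf D_*=\mathsf D_0e^{-1/6}-\nu(1-e^{-1/6})L^2.$$
For large $L$, both numbers are negative. Since $\nu(1-e^{-1/6})<1/4$, the variable $\mathsf a=\mathsf D+L^2/2$ stays bounded away from zero during this move.

Third, lower $\mathsf h$ quickly to just above $h_*=\sqrt{-2\mathsf D_*}$.

In this way we approach the point $(z_*,h_*,0)$ as closely as we wish, where $z_*=h_*-\mathsf k_*>h_*$. Let $U$ be the corresponding neighborhood from Lemma 6.3. There is $p>0$ such that, for all large $j$, the rescaled algorithm enters $U$ with $\mathbb P_j$-probability at least $p$. By Lemma 6.3, with probability at least $p/2$, either $\sup_t\|\mathbf z_t\|>\omega_*$ or $z_t$ stays bounded away from zero from then on. This contradicts (6.1). Hence $\mathbb P(\Omega_0)=0$. ∎

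## References

[1] A. G. Baydin, R. Cornish, D. Martínez Rubio, M. Schmidt and F. Wood. Online learning rate adaptation with hypergradient descent. *ICLR*, 2018.

[2] A. Benveniste, M. Métivier and P. Priouret. *Adaptive Algorithms and Stochastic Approximations*. Springer, 1990.

[3] B. Bercu, M. Costa and S. Gadat. Stochastic approximation algorithms for superquantiles estimation. arXiv:2007.14659, 2020.

[4] Y.-C. Chu, W. Gao, Y. Ye and M. Udell. Provable and practical online learning rate adaptation with hypergradient descent. arXiv:2502.11229, 2025.

[5] T. Degris, K. Javed, A. Sharifnassab, Y. Liu and R. Sutton. Step-size optimization for continual learning. arXiv:2401.17401, 2024.

[6] B. Delyon and A. Juditsky. Accelerated stochastic approximation. *SIAM J. Optim.*, 3:868–881, 1993.

[7] S. N. Ethier and T. G. Kurtz. *Markov Processes: Characterization and Convergence*. Wiley, 1986.

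[8] H. Kesten. Accelerated stochastic approximation. *Ann. Math. Statist.*, 29:41–59, 1958.

[9] R. A. Jacobs. Increased rates of convergence through learning rate adaptation. *Neural Networks*, 1:295–307, 1988. (The delta-bar-delta rule, of which IDBD is an incremental version.)

[10] V. Konda and J. N. Tsitsiklis. Convergence rate of linear two-time-scale stochastic approximation. *Ann. Appl. Probab.*, 14:796–819, 2004.

[11] H. J. Kushner and J. Yang. Analysis of adaptive step-size SA algorithms for parameter tracking. *IEEE Trans. Automat. Control*, 40:1403–1410, 1995.

[12] A. R. Mahmood, R. S. Sutton, T. Degris and P. M. Pilarski. Tuning-free step-size adaptation. *ICASSP*, 2121–2124, 2012.

[13] A. Sharifnassab, S. Salehkaleybar and R. Sutton. MetaOptimize: a framework for optimizing step sizes and other meta-parameters. *ICML*, 2025.

[14] V. J. Mathews and Z. Xie. A stochastic gradient adaptive filter with gradient adaptive step size. *IEEE Trans. Signal Process.*, 41:2075–2087, 1993.

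[15] A. Plakhov and P. Cruz. A stochastic approximation algorithm with multiplicative step size modification. *Math. Methods Statist.*, 18:185–200, 2009.

[16] H. Robbins and S. Monro. A stochastic approximation method. *Ann. Math. Statist.*, 22:400–407, 1951.

[17] N. N. Schraudolph. Local gain adaptation in stochastic gradient descent. *ICANN*, 1999.

[18] D. W. Stroock and S. R. S. Varadhan. On the support of diffusion processes with applications to the strong maximum principle. *Proc. Sixth Berkeley Symp.*, III:333–359, 1972.

[19] R. S. Sutton. Adapting bias by gradient descent: an incremental version of delta-bar-delta. *AAAI*, 171–176, 1992.

[20] Z. Xu, H. van Hasselt and D. Silver. Meta-gradient reinforcement learning. *NeurIPS*, 2018.

[21] H. Yao. Learning to accelerate by the methods of step-size planning. arXiv:2204.01705, 2022.

[22] W. Zhang, W. Gao, Y. Ye and M. Udell. Stochastic gradient methods with online scaling. arXiv:2609.11751, 2026.
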